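# Adelic, separated and complete models in arbitrary dimension and beyond the Noetherian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balchin and Greenlees constructed adelic, separated and complete models for tensor-triangulated categories whose Balmer spectrum is Noetherian, irreducible and one-dimensional. We construct all three models whenever the Hochster dual of the spectrum is scattered. This covers every Noetherian spectrum, of finite or infinite dimension, and many non-Noetherian ones. The hypothesis is optimal: it is equivalent to the existence of the complete model, and also to the local-to-global principle. For arbitrary spectra of finite Krull dimension we prove versions of the models in the form of descent theorems.

## 1. Introduction

Throughout, $\mathcal C$ is a rigidly-compactly generated stable symmetric monoidal ∞-category and $X=\operatorname{Spc}(\mathcal C^\omega)$. The Hochster dual $X^\vee$ has the Thomason subsets of $X$ as its open sets.

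A point $p$ is *weakly visible* if it is locally closed in $X^\vee$. It then has a Balmer–Favi idempotent $g_p$. Let $T_p$ be Bousfield localization at $g_p$, that is, localization at $p$ followed by completion at $p$. Put
$$\widehat{\mathcal C}_p=T_p\mathcal C,\qquad \mathcal O_p=T_p\mathbf 1 .$$

The space $X$ is *Hochster scattered* if every nonempty closed subset of $X^\vee$ has an isolated point. All points are then weakly visible. Noetherian spectral spaces are Hochster scattered. So is the spectrum of rational $G$-spectra for every compact Lie group $G$, although it is usually not Noetherian [BBG].

### Previous results

Suppose $X$ is Noetherian, irreducible and one-dimensional. Balchin and Greenlees [BG2, Theorem 4.1] identify $\mathcal C$ with three categories of modules over a cospan of rings: the adelic, separated and complete models. The best further results that I know are the following.

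* The **adelic model** exists when $X$ is Noetherian and finite-dimensional [BG1, BGPW]. A general one-step fracture square is given in [NPR]. Adelic descent is known for perfect complexes on Noetherian schemes [Gro] and for solid sheaves on schemes of finite type over $\mathbb Z$ [BK].
* Ayala, Mazel-Gee and Rozenblyum [AMGR] reconstruct categories stratified over down-finite posets. Using this, Balchin, Barthel and Greenlees [BBG] reconstruct $\mathcal C$ from its local factors when $X$ has a suitable *finite* filtration with discrete strata. This is a form of the **complete model**.
* I know of no **separated model** beyond [BG2].
* Hochster scatteredness implies the **local-to-global principle** [San, Zou]; see also [Ste]. Balchin, Gómez and Stevenson [BGS] prove the converse for derived categories of commutative rings.

### New results

A Hochster scattered space has a rank function $r\colon X\to\theta$ with values in an ordinal (§3). For Noetherian $X$ one may take the ordinal-valued dimension of $\overline{\{p\}}$. From $r$ we construct a poset $P_\theta$ and a diagram $A$ of adele rings on it. Definition 3.4 specifies three full subcategories $\mathcal C_{\rm ad},\mathcal C_{\rm sep},\mathcal C_{\rm cpl}$ of the category of $A$-modules.

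**Theorem A.** *Let $X$ be Hochster scattered, with any rank function. Taking the limit over $P_\theta$ gives equivalences*
$$\mathcal C_{\rm ad}\simeq\mathcal C,\qquad \mathcal C_{\rm sep}\simeq\mathcal C,\qquad \mathcal C_{\rm cpl}\simeq\mathcal C .$$
*The diagrams corresponding to $M\in\mathcal C$ have at the vertex $\alpha<\theta$ the respective values*
$$\Big(\prod_{r(p)=\alpha}\mathcal O_p\Big)\otimes M,\qquad \prod_{r(p)=\alpha}(\mathcal O_p\otimes M),\qquad \prod_{r(p)=\alpha}T_pM .$$

In the setting of [BG2], the defining conditions are exactly those describing the bifibrant objects of the three models there. The separated model is new already in dimension two, and all three models are new in infinite rank.

**Theorem B.** *For arbitrary $\mathcal C$, the following are equivalent.*

1. *$X$ is Hochster scattered.*
2. *For some well-ordering of the weakly visible points, used in place of a rank function, $\lim\colon\mathcal C_{\rm cpl}\to\mathcal C$ is essentially surjective.*
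3. *The local-to-global principle holds: $\mathbf 1$ lies in the localizing ideal generated by the $g_p$ with $p$ weakly visible.*

Thus the hypothesis of Theorem A cannot be weakened. Moreover, the characterization in [BGS] extends from commutative rings to every $\mathcal C$.

Beyond the scattered case one can still reconstruct $\mathcal C$ from descent data. In §2 we define $\mathcal O_p$ at every point, weakly visible or not.

**Theorem C.** *Suppose $X$ has finite Krull dimension. Let $F$ be one of the canonical functors*
$$F_{\rm ad}\colon\mathcal C\to\operatorname{Mod}_{\mathcal C}\Big(\prod_{p}\mathcal O_p\Big),\quad F_{\rm sep}\colon\mathcal C\to\prod_{p}\operatorname{Mod}_{\mathcal C}(\mathcal O_p),\quad F_{\rm cpl}\colon\mathcal C\to\prod_{p}\widehat{\mathcal C}_p .$$
*In the third case only, assume all points are weakly visible. Then $F$ is comonadic. If $G$ is its right adjoint and $\mathbb A^\bullet=(GF)^{\bullet+1}\mathbf 1$, then base change is a symmetric monoidal equivalence*
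$$\mathcal C\simeq\operatorname{Tot}\operatorname{Mod}_{\mathcal C}(\mathbb A^\bullet).$$

For $F_{\rm cpl}$ we have $\mathbb A^n=\prod_{p_0}T_{p_0}\cdots\prod_{p_n}T_{p_n}\mathbf 1$, the analogue of Beilinson's cosimplicial adeles. So this is adelic descent for all objects, with $X$ not required to be Noetherian.

For finite $\theta$, the poset $P_\theta$ is the usual punctured cube of flags. For infinite $\theta$ it has additional vertices attached to limit ordinals. These are necessary, and the dimension hypothesis in Theorem C cannot be dropped.

**Theorem D.** *There is a commutative Noetherian ring $R$ such that $F_{\rm cpl}$ is not comonadic on $D(R)$. There is a commutative ring $R'$ with Noetherian spectrum such that the unit of $D(R')$ is not recovered as $\operatorname{Tot}\mathbb A^\bullet$ for $F_{\rm cpl}$, nor as the limit of $A$ over the finite flags.*

As in [BGPW], we work with ∞-categories rather than model categories. We do not treat the strict algebraic skeleta of [BG2, Part 2].

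## 2. Preliminaries

We write $\hom$ for the internal hom and $\operatorname{map}$ for mapping spectra. A *support* means the support of a compact object. Supports form a basis of $X^\vee$ closed under finite intersections. The closure of $p$ in $X^\vee$ is its set $\operatorname{gen}(p)$ of generizations.

We use the following standard facts about Thomason subsets $U,V$; see [HPS, §3.3], [BF] and [BHS, §§1–2].

* There is an idempotent cofibre sequence $e_U\to\mathbf 1\to f_U$. A compact $K$ satisfies $K\otimes f_U=0$ if and only if $\operatorname{supp}K\subseteq U$. We have
$$e_U\otimes e_V=e_{U\cap V},\qquad f_U\otimes f_V=f_{U\cup V},\qquad f_{U\cap V}=f_U\times_{f_{U\cup V}}f_V,$$
and $U\mapsto f_U$ takes directed unions to colimits.
* The conditions $e_U\otimes M=0$, $\hom(e_U,M)=0$, and "$K\otimes M=0$ for all compact $K$ supported in $U$" are equivalent. We then call $M$ *$U$-acyclic*. Such objects form a tensor ideal closed under limits and colimits. An object that is $U_i$-acyclic for all $i$ is $\bigcup U_i$-acyclic.
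* The functor $\Lambda_U=\hom(e_U,-)$ is Bousfield localization at $e_U$.
* For $S=U\setminus V$, the object $g_S=e_U\otimes f_V$ depends only on $S$, and $g_S\otimes g_{S'}=g_{S\cap S'}$. Bousfield localization at $g_S$ is $\Lambda_U(f_V\otimes-)$.

Bousfield localization at an object is lax symmetric monoidal. It lifts to a localization of the modules over any commutative algebra, and, vertexwise, over any diagram of commutative algebras.

A *$p$-equivalence* is a map inverted by $g_p\otimes-$. Base change along a map $B\to B'$ of commutative algebras preserves $p$-equivalences. If $B\to B'$ is itself a $p$-equivalence, then so is $N\to B'\otimes_BN$ for every $B$-module $N$. Both statements hold because $g_p\otimes-$ commutes with relative tensor products.

For any point $p$, put $\mathbf 1_p=f_{X\setminus\operatorname{gen}(p)}$ and
$$\mathcal O_p=\operatorname*{colim}_{Z\ni p}\Lambda_Z\mathbf 1_p .$$
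This is a filtered colimit of commutative algebras, over shrinking supports $Z$ containing $p$. If $p$ is weakly visible, then $Z\cap\operatorname{gen}(p)=\{p\}$ for all small enough $Z$. For such $Z$ we have $g_p=e_Z\otimes\mathbf 1_p$ and $T_p=\Lambda_Z(\mathbf 1_p\otimes-)$. So the two definitions of $\mathcal O_p$ agree.

## 3. The three models

A *rank function* is a map $r\colon X\to\theta$ to an ordinal such that
$$U_p^+=\{p\}\cup\{q:r(q)<r(p)\}$$
is Thomason for every $p$. Then $U_\alpha=\{q:r(q)<\alpha\}=\bigcup_{r(q)<\alpha}U_q^+$ is Thomason, and $\{p\}=U_p^+\setminus U_{r(p)}$.

If $X$ is Hochster scattered, the Cantor–Bendixson rank of $X^\vee$ is a rank function. Conversely, given a rank function, a point of least rank in a subset of $X^\vee$ is isolated in that subset.

Fix a rank function for §§3–4, and put
$$T_\alpha=\prod_{r(p)=\alpha}T_p,\qquad A_\alpha=T_\alpha\mathbf 1=\prod_{r(p)=\alpha}\mathcal O_p .$$
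For an $A_\alpha$-module $N$ and $r(p)=\alpha$, let $\varepsilon_pN=\mathcal O_p\otimes_{A_\alpha}N$. This is a natural direct factor of $N$. Let $\mathcal Z_p$ be the class of $U_p^+$-acyclic objects. It is closed under limits and is annihilated by $g_p$.

**Lemma 3.1.** *Let $r(p)=\alpha$.*

(a) *If $q\ne p$ and $r(q)\ge\alpha$, then $T_qM\in\mathcal Z_p$ for all $M$. Every $A_\gamma$-module with $\gamma>\alpha$ lies in $\mathcal Z_p$.*

(b) *$T_\alpha$ is Bousfield localization at $\bigoplus_{r(q)=\alpha}g_q$.*

(c) *For an $A_\alpha$-module $N$, the map $N\to\varepsilon_pN$ is a $p$-equivalence.*

(d) *A map that is a $q$-equivalence for every $q\in X$ is an equivalence.*

*Proof.* (a) Let $K$ be compact and supported in $U_p^+$. As $q\notin U_p^+$, we have $K\otimes g_q=0$. So $K\otimes T_qM=\hom(K^\vee,T_qM)$ is both $g_q$-acyclic and $g_q$-local, hence zero. Taking products gives $A_\gamma\in\mathcal Z_p$. An $A_\gamma$-module $N$ is a retract of $A_\gamma\otimes N$, so it too lies in $\mathcal Z_p$.

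(b) By (a), $T_\alpha M$ is the product of $T_pM$ and an object of $\mathcal Z_p$. Hence $M\to T_\alpha M$ is a $p$-equivalence for every $p$ of rank $\alpha$. Its target is a product of local objects.

(c) The complementary factor is a module over $\prod_{q\neq p,\,r(q)=\alpha}\mathcal O_q$, which lies in $\mathcal Z_p$.

(d) Suppose $g_q\otimes M=0$ for all $q$. If $M$ is $U_\beta$-acyclic and $r(q)=\beta$, then $e_{U_q^+}\otimes M=g_q\otimes M=0$. By transfinite induction $M$ is $U_\beta$-acyclic for every $\beta\le\theta$. Since $U_\theta=X$, we get $M=0$. ∎

According to the model under consideration, define a functor on $A_\alpha$-modules by
$$S_\alpha N=N\ \ (\text{adelic}),\qquad S_\alpha N=\prod_{r(p)=\alpha}\varepsilon_pN\ \ (\text{separated}),\qquad S_\alpha N=T_\alpha N\ \ (\text{complete}).$$

**Lemma 3.2.** *For any diagram $B$ of commutative $A_\alpha$-algebras, $S_\alpha$ applied vertexwise is a localization of the category of $B$-modules. The map $N\to S_\alpha N$ is a $p$-equivalence whenever $r(p)=\alpha$. In the separated case it is inverted by each $\varepsilon_p$.*

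*Proof.* The adelic case is trivial and the complete case is Lemma 3.1(b). In the separated case, the functor $(\varepsilon_p)_p\colon\operatorname{Mod}(B)\to\prod_p\operatorname{Mod}(\varepsilon_pB)$ has the product as right adjoint. Being a retract of the identity, $\varepsilon_p$ commutes with products. So the counit $\varepsilon_p\prod_qN_q\to N_p$ is an equivalence. Thus $S_\alpha$ is a localization whose unit is inverted by $\varepsilon_p$. Now apply Lemma 3.1(c). ∎

### The diagram of rings

We define increasing posets $Q_\alpha$ with least element $\varnothing$, together with compatible diagrams $A\colon Q_\alpha\to\operatorname{CAlg}(\mathcal C)$. Write $P_\alpha=Q_\alpha\setminus\{\varnothing\}$.

* Let $Q_0=\{\varnothing\}$ and $A(\varnothing)=\mathbf 1$.
* Let $Q_{\alpha+1}=Q_\alpha\times\{0<1\}$. Write $\sigma$ for $(\sigma,0)$, $\sigma\alpha$ for $(\sigma,1)$, and $\alpha$ for $(\varnothing,1)$. Extend $A$ by the natural transformation $A\to T_\alpha A$. Thus $A(\sigma\alpha)=T_\alpha A(\sigma)$ and $A(\alpha)=A_\alpha$.
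* For a limit ordinal $\lambda$, let $P_{<\lambda}=\bigcup_{\alpha<\lambda}P_\alpha$. Form $Q_\lambda$ from $\bigcup_{\alpha<\lambda}Q_\alpha$ by inserting a vertex $*_\lambda$ above $\varnothing$ and below all of $P_{<\lambda}$. Put $A(*_\lambda)=\lim_{P_{<\lambda}}A$.

The vertices of $P_\theta$ that involve no $*_\lambda$ are the *finite flags* $\alpha_0<\dots<\alpha_n$. There the ring is $T_{\alpha_n}\cdots T_{\alpha_0}\mathbf 1$. The additional vertices serve the following purpose.

**Lemma 3.3.** *Exact functors preserve limits indexed by $P_\alpha$.*

*Proof.* We claim there is a finite subposet $Q'_\alpha\subseteq Q_\alpha$ containing $\varnothing$, whose inclusion has a right adjoint $\rho$ with $\rho^{-1}(\varnothing)=\{\varnothing\}$. Take $Q'_0=Q_0$, $Q'_{\alpha+1}=Q'_\alpha\times\{0<1\}$, and $Q'_\lambda=\{\varnothing<*_\lambda\}$ at limits. The claim follows by induction.

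The inclusion $Q'_\alpha\setminus\{\varnothing\}\subseteq P_\alpha$ is therefore a left adjoint, so restriction along it does not change limits. Thus limits over $P_\alpha$ are finite limits. ∎

An *$A$-module* is a module over $A$ in $\operatorname{Fun}(P_\theta,\mathcal C)$, with the vertexwise tensor product.

**Definition 3.4.** Fix one of the three choices of $S_\alpha$. An $A$-module $N$ is *quasi-coherent* if the following hold.

* **(Q1)** $N(\alpha)$ is $S_\alpha$-local for all $\alpha<\theta$.
* **(Q2)** For $\alpha<\theta$ and $\sigma\in P_\alpha$, the map $A(\sigma\alpha)\otimes_{A(\sigma)}N(\sigma)\to N(\sigma\alpha)$ exhibits its target as the $S_\alpha$-localization of its source.
* **(Q3)** $N(*_\lambda)\to\lim_{P_{<\lambda}}N$ is an equivalence for all limit ordinals $\lambda\le\theta$.

For $\beta<\alpha$, consider the other base-change map into $N(\beta\alpha)$,
$$b_{\beta\alpha}\colon A(\beta\alpha)\otimes_{A_\alpha}N(\alpha)\to N(\beta\alpha).$$
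Each model consists of the quasi-coherent modules, for its own choice of $S_\alpha$, that satisfy the following *extendedness* condition.

* For $\mathcal C_{\rm ad}$: every $b_{\beta\alpha}$ is an equivalence.
* For $\mathcal C_{\rm sep}$: $\varepsilon_q\varepsilon_pb_{\beta\alpha}$ is an equivalence whenever $r(q)=\beta<\alpha=r(p)$.
* For $\mathcal C_{\rm cpl}$: no condition.

In the separated model, $N(\alpha)=\prod_{r(p)=\alpha}N_p$ for $\mathcal O_p$-modules $N_p$. Writing $\mathcal O_{pq}=T_p\mathcal O_q$, extendedness says that the gluing maps induce equivalences
$$\mathcal O_{pq}\otimes_{\mathcal O_p}N_p\simeq\mathcal O_{pq}\otimes_{\mathcal O_q}N_q\qquad(r(q)<r(p)).$$
In every dimension, this condition involves only pairs of points.

In the setting of [BG2] we have $\theta=2$, and $A$ is the cospan $\prod_{\mathfrak m}\Lambda_{\mathfrak m}\mathbf 1\to L_{\mathfrak g}\prod_{\mathfrak m}\Lambda_{\mathfrak m}\mathbf 1\leftarrow L_{\mathfrak g}\mathbf 1$. Condition (Q1) is their condition on the nub, and (Q2) is weak quasi-coherence. The two extendedness conditions are their "weakly extended" and "weakly idempotent extended".

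## 4. Proof of Theorem A

We treat the three models together. For a quasi-coherent $N$, put $M_\alpha=\lim_{P_\alpha}N$ and $M=M_\theta$.

The nerve of $P_{\alpha+1}$ is the union of the nerves of $P_\alpha\times\{0<1\}$ and $Q_\alpha\times\{1\}$, which meet in the nerve of $P_\alpha\times\{1\}$. Hence there is a pullback square
$$\begin{array}{ccc}M_{\alpha+1}&\longrightarrow&N(\alpha)\\ \downarrow&&\downarrow\\ M_\alpha&\longrightarrow&\lim_{\sigma\in P_\alpha}N(\sigma\alpha).\end{array}\tag{4.1}$$
At a limit ordinal, (Q3) gives
$$M_\lambda=\lim_{\alpha<\lambda}M_\alpha.\tag{4.2}$$

**Step 1. If $r(p)=\alpha$, then $M\to N(\alpha)$ is a $p$-equivalence.**

Each $A(\sigma)\to A(\sigma\alpha)$ is a $p$-equivalence by Lemma 3.1(b). By (Q2) and Lemma 3.2, so is each $N(\sigma)\to N(\sigma\alpha)$. Lemma 3.3, applied to $g_p\otimes-$, shows that the bottom map of (4.1) is a $p$-equivalence. Hence so is $M_{\alpha+1}\to N(\alpha)$.

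For $\gamma>\alpha$, the two right-hand terms of the square (4.1) for $\gamma$ lie in $\mathcal Z_p$, by Lemma 3.1(a). So the fibre of $M_{\gamma+1}\to M_\gamma$ lies in $\mathcal Z_p$. This class is closed under extensions and limits. By (4.2) and transfinite induction, the fibre of $M\to M_{\alpha+1}$ lies in $\mathcal Z_p$. This proves the claim.

**Step 2. Construction of a fully faithful functor $\Phi$ from $\mathcal C$ to quasi-coherent modules.**

Let $\mathcal E_\alpha$ be the category of $A$-modules on $Q_\alpha$ that satisfy (Q3) for limits $\lambda\le\alpha$, and (Q2) for all $\beta<\alpha$ and all $\sigma\in Q_\beta$, *including* $\sigma=\varnothing$. Then $\mathcal E_0=\mathcal C$.

A module on $Q_{\alpha+1}$ consists of an $A$-module $N_0$ on $Q_\alpha$, a $T_\alpha A$-module $N_1$ on $Q_\alpha$, and a map $T_\alpha A\otimes_AN_0\to N_1$. The new condition at stage $\alpha+1$ says that this map is an $S_\alpha$-localization. By Lemma 3.2 and the universal property of localization, restriction $\mathcal E_{\alpha+1}\to\mathcal E_\alpha$ is an equivalence.

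At a limit ordinal, (Q3) says that the module is right Kan extended from $\bigcup_{\alpha<\lambda}Q_\alpha$, as the diagram of rings is. Limits of pairs (algebra, module) are computed componentwise. Hence $\mathcal E_\lambda\simeq\lim_{\alpha<\lambda}\mathcal E_\alpha$.

By induction, evaluation at $\varnothing$ is an equivalence $\mathcal E_\theta\simeq\mathcal C$. Let $\Phi$ be its inverse followed by restriction to $P_\theta$. For $L\in\mathcal C$, the module $\Phi L$ is quasi-coherent and
$$(\Phi L)(\alpha)=S_\alpha(A_\alpha\otimes L).$$
These are the values stated in Theorem A.

Let $r(p)=\alpha$. The composite $L\to\lim\Phi L\to(\Phi L)(\alpha)$ is a $p$-equivalence by Lemmas 3.1(b) and 3.2. The second map is one by Step 1. By Lemma 3.1(d), $L\simeq\lim\Phi L$.

Thus every object of $\mathcal E_\theta$ is a limit cone. Restriction identifies the modules on $Q_\theta$ that are limit cones with all modules on $P_\theta$. So $\Phi$ is fully faithful, and $\lim\circ\,\Phi\simeq\operatorname{id}$.

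**Step 3. The essential image of $\Phi$.**

Let $N$ be quasi-coherent with limit $M$, and let $u_\alpha\colon A_\alpha\otimes M\to N(\alpha)$ be the canonical map. By Step 2, $N$ is in the image of $\Phi$ exactly when its limit cone satisfies (Q2) for $\sigma=\varnothing$. By (Q1), this means that every $S_\alpha u_\alpha$ is an equivalence. Observe that
$$u_\alpha\text{ is a }p\text{-equivalence whenever }r(p)\le\alpha.\tag{4.3}$$
For $r(p)=\alpha$ this follows from Step 1 and Lemma 3.1(b). For $r(p)<\alpha$, both source and target lie in $\mathcal Z_p$.

In the complete case, (4.3) and Lemma 3.1(b) show that $S_\alpha u_\alpha$ is always an equivalence. This finishes that case.

For the other two cases, let $\beta<\alpha$ and $B=A(\beta\alpha)$. The vertices $\varnothing,\beta,\alpha,\beta\alpha$ give a commutative square of $B$-modules
$$\begin{array}{ccc}B\otimes M&\xrightarrow{\ u'_\alpha\ }&B\otimes_{A_\alpha}N(\alpha)\\ {\scriptstyle u'_\beta}\downarrow&&\downarrow{\scriptstyle b}\\ B\otimes_{A_\beta}N(\beta)&\xrightarrow{\ a\ }&N(\beta\alpha).\end{array}\tag{4.4}$$
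Here $u'_\alpha,u'_\beta$ are the base changes of $u_\alpha,u_\beta$, the map $a$ is the one in (Q2), and $b=b_{\beta\alpha}$.

Suppose $N$ is in the image of $\Phi$. In the adelic case $u'_\alpha$, $u'_\beta$ and $a$ are equivalences, so $b$ is. In the separated case these three maps are inverted by $\varepsilon_q\varepsilon_p$, so $b$ is too. Thus $N$ satisfies the extendedness condition.

Conversely, suppose $N$ satisfies that condition, and fix $\beta$. Let $\varepsilon$ be the identity in the adelic case, and any $\varepsilon_q$ with $r(q)=\beta$ in the separated case. We must show that $\varepsilon u_\beta$ is an equivalence. It is a retract of $u_\beta$. By (4.3) and Lemma 3.1(d), it suffices to show that it is a $p$-equivalence when $r(p)=\alpha>\beta$.

Apply $\varepsilon$ to (4.4). Three of the four maps become $p$-equivalences:

* $\varepsilon u'_\alpha$, by (4.3);
* $\varepsilon a$, by Lemma 3.2;
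* $\varepsilon b$, by extendedness together with Lemma 3.1(c).

Hence $\varepsilon u'_\beta$ is a $p$-equivalence. It is the base change of $\varepsilon u_\beta$ along the $p$-equivalence $A_\beta\to B$. So $\varepsilon u_\beta$ is a $p$-equivalence, as required. ∎

When $\theta$ is finite, the adelic $\Phi$ is $L\mapsto A\otimes L$. The theorem then gives a symmetric monoidal equivalence $\mathcal C\simeq\lim_{\sigma\in P_\theta}\operatorname{Mod}_{\mathcal C}(A(\sigma))$.

## 5. Proof of Theorem B

The main ingredient is a Baire-type statement. It is modelled on Isbell's theorem that an intersection of dense sublocales is dense.

**Proposition 5.1.** *Let $Y$ be a nonempty closed subspace of $X^\vee$. There is a nonzero commutative algebra $B$ such that $\hom(g_S,B)=0$ for every locally closed $S\subseteq X^\vee$ with $S\cap Y$ nowhere dense in $Y$.*

*Proof.* Put $V=X\setminus Y$. Let $\mathcal U$ be the set of Thomason subsets $U$ such that $U\cap Y$ is dense in $Y$. Call a commutative algebra $B$ *full* if it is $V$-acyclic and $K\otimes B\ne0$ for every compact $K$ whose support meets $Y$. The algebra $f_V$ is full, and full algebras are nonzero.

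*If $B$ is full and $U\in\mathcal U$, then $\Lambda_UB$ is full.* It is $V$-acyclic because $K\otimes\Lambda_UB=\Lambda_U(K\otimes B)$ for compact $K$. Suppose $\operatorname{supp}K$ meets $Y$. By density there is $y\in\operatorname{supp}K\cap U\cap Y$. Choose a compact $K'$ with $y\in\operatorname{supp}K'\subseteq U$. Then
$$K'\otimes K\otimes\Lambda_UB\simeq K'\otimes K\otimes B\ne0 .$$

*A filtered colimit of full algebras is full.* Acyclicity passes to colimits. The free module $K\otimes B$ vanishes exactly when the unit map $K\to K\otimes B$ is null. If $K$ is compact and this happens for a filtered colimit, it happens at some stage.

Choose an uncountable regular cardinal $\kappa\ge|\mathcal U|$ such that all $f_U$ are $\kappa$-compact. Then each $\hom(f_U,-)$ preserves $\kappa$-filtered colimits. Choose a sequence $(U^\xi)_{\xi<\kappa}$ in $\mathcal U$ in which every member of $\mathcal U$ occurs cofinally often. Define
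$$B_0=f_V,\qquad B_{\xi+1}=\Lambda_{U^\xi}B_\xi,$$
taking colimits at limit ordinals. The algebra $B=B_\kappa$ is full. For each $U\in\mathcal U$ it is a $\kappa$-filtered colimit of objects $\Lambda_UB_\xi$, so $\hom(f_U,B)=0$.

Given $S$, let $U$ be the complement of the closure of $S\cap Y$ in $X^\vee$. Then $U\in\mathcal U$ and $S\cap U=S\cap V$. So there is a cofibre sequence
$$g_S\otimes e_V\to g_S\to g_S\otimes f_U .$$
The functor $\hom(-,B)$ kills both outer terms. ∎

We now prove Theorem B. Given a well-ordering $(p_\alpha)_{\alpha<\theta}$ of the weakly visible points, put $S_\alpha=T_\alpha=T_{p_\alpha}$. The diagram $A$, the category $\mathcal C_{\rm cpl}$, and formulas (4.1) and (4.2) then make sense with no hypothesis on $X$. This is the meaning of statement (2).

**(1)⇒(2).** Take a rank function, and refine it to a well-ordering by well-ordering the points of each rank. Each set $\{q:q\le p\}=\bigcup_{q\le p}U_q^+$ is Thomason. So the well-ordering is itself a rank function, and Theorem A applies.

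**(2)⇒(3).** Let $0\ne M=\lim N$ with $N\in\mathcal C_{\rm cpl}$. By (Q2) and (Q3), if $N(\beta)=0$ for all $\beta<\alpha$, then $N$ vanishes on $P_\alpha$. So there is a least $\alpha$ with $N(\alpha)\neq0$. For this $\alpha$, (Q2) and (4.1) give $M_{\alpha+1}\simeq N(\alpha)$. Put $p=p_\alpha$.

For $\gamma>\alpha$, the fibre of $M_{\gamma+1}\to M_\gamma$ is $g_{p_\gamma}$-local by (4.1). It is killed by $\hom(g_p,-)$, because $g_p\otimes g_{p_\gamma}=0$. Using (4.2) and induction, we obtain
$$\hom(g_p,M)\simeq\hom(g_p,N(\alpha))\simeq N(\alpha)\ne0 .$$
The second equivalence holds because $N(\alpha)$ is $g_p$-local and $g_p\to\mathbf 1_p\leftarrow\mathbf 1$ are $p$-equivalences.

Thus the set of objects $K\otimes g_p$, with $K$ compact and $p$ weakly visible, has zero right orthogonal. It therefore generates $\mathcal C$ as a localizing subcategory.

**(3)⇒(1).** Suppose $Y\subseteq X^\vee$ is closed, nonempty and has no isolated point. Let $p\in Y$ be weakly visible. If $\operatorname{gen}(p)$ contained a nonempty open subset of $Y$, that subset would contain $p$. Since $\{p\}$ is open in $\operatorname{gen}(p)$, the point $p$ would be isolated in $Y$.

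Hence $\{p\}\cap Y$ is nowhere dense in $Y$ for every weakly visible $p\in X$. Take $B$ as in Proposition 5.1. The localizing ideal $\{M:\hom(M,B)=0\}$ contains every $g_p$ but not $\mathbf 1$. So (3) fails. ∎

## 6. Proof of Theorem C

A map is *phantom* if its composite with every map from a compact object is null. If $h$ is phantom, so is $E\otimes h$ for every $E$, since $E$ is a filtered colimit of dualizable objects.

Call $h$ *locally phantom* if for each $p\in X$ at least one of the following holds:

1. $\mathcal O_p\otimes h$ is phantom;
2. $p$ is weakly visible and $g_p\otimes h$ is phantom.

We fix in advance which alternative is to be used at each point, the same for all maps. For $F_{\rm ad}$ and $F_{\rm sep}$ we use (1) everywhere, and for $F_{\rm cpl}$ we use (2) everywhere. In each case, a map $h$ with $Fh$ null is locally phantom.

**Proposition 6.1.** *Put $c_{-1}=0$ and $c_d=(d+1)(c_{d-1}+1)$. Let $V$ be Thomason with $\dim(X\setminus V)\le d$. If $h$ is a composite of $c_d$ locally phantom maps, then $f_V\otimes h$ is phantom.*

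*Proof.* We use induction on $d$. For $d=-1$ we have $f_V=0$. Let $d\geq0$, and put $W=X\setminus V$. This is a spectral space.

*Local step.* We claim that if $p\in W$ and $h\colon M\to M''$ is a composite of $c_{d-1}+1$ locally phantom maps, then $\mathbf 1_p\otimes h$ is phantom.

For any support $Z\ni p$, the space $\operatorname{gen}(p)\setminus Z$ has dimension at most $d-1$. By induction,
$$f_Z\otimes\mathbf 1_p\otimes h'\text{ is phantom for every composite }h'\text{ of }c_{d-1}\text{ locally phantom maps.}\tag{6.1}$$
Let $x\colon K\to\mathbf 1_p\otimes M$ be a map with $K$ compact.

In alternative (1), write $h=h'h_1$, where $h_1\colon M\to M'$ is the first factor. The image of $x$ in $\mathcal O_p\otimes M'$ is null. By compactness, it is already null in $(\Lambda_Z\mathbf 1_p)\otimes M'$ for some support $Z\ni p$. So $(\mathbf 1_p\otimes h_1)x$ lifts to $J\otimes M'$, where
$$J=\operatorname{fib}(\mathbf 1_p\to\Lambda_Z\mathbf 1_p)=\hom(f_Z,\mathbf 1_p).$$
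The object $J$ is annihilated by compact objects supported in $Z$ or in $X\setminus\operatorname{gen}(p)$. Hence $J\simeq J\otimes f_Z\otimes\mathbf 1_p$. By (6.1), $J\otimes h'$ is phantom, so $(\mathbf 1_p\otimes h)x=0$.

In alternative (2), write $h=h_1h'$, where $h_1$ is now the last factor. Choose $Z$ so that $g_p\to\mathbf 1_p\to f_Z\otimes\mathbf 1_p$ is a cofibre sequence. By (6.1), $(\mathbf 1_p\otimes h')x$ lifts along $g_p\to\mathbf 1_p$. The lift is killed by $g_p\otimes h_1$. This proves the claim.

*Global step.* Write $h=h_d\cdots h_0$, where each $h_i\colon M_i\to M_{i+1}$ is a composite of $c_{d-1}+1$ locally phantom maps. Fix a compact $K$. For quasi-compact open $W'\subseteq W$, put
$$\mathcal F_i(W')=\operatorname{map}(K,f_{X\setminus W'}\otimes M_i).$$
This vanishes on $\varnothing$ and satisfies Mayer–Vietoris, so it extends to a sheaf of spectra on $W$. Its stalk at $p$ is $\operatorname{map}(K,\mathbf 1_p\otimes M_i)$.

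By the local step, $\mathcal F_i\to\mathcal F_{i+1}$ is zero on homotopy sheaves. So $\tau_{\ge i}\mathcal F_i\to\tau_{\ge i}\mathcal F_{i+1}$ lifts to $\tau_{\ge i+1}\mathcal F_{i+1}$. A class in $\pi_0\mathcal F_0(W)$ lifts to $\tau_{\ge0}\mathcal F_0$. Its image under $h$ therefore lifts to $\tau_{\ge d+1}\mathcal F_{d+1}$.

By Clausen–Mathew [CM, Theorem 3.12], the ∞-topos of sheaves on a spectral space of Krull dimension at most $d$ has homotopy dimension at most $d$. So the global sections of a $(d+1)$-connective sheaf have $\pi_0=0$. Hence $f_V\otimes h$ kills every map from $K$. ∎

Taking $V=\varnothing$, we obtain $c\ge1$ such that
$$\text{every composite of }c\text{ maps killed by }F\text{ is phantom.}\tag{6.2}$$
In particular $F$ is conservative: if $FM=0$, then $\operatorname{id}_M$ is phantom, so $M=0$.

The next argument is a version, modulo phantom maps, of the horizontal vanishing line method used in nilpotent descent (see [Mat]).

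**Proposition 6.2.** *Let $N^\bullet$ be a cosimplicial object of $\mathcal C$ such that $FN^\bullet$ is split. Then $E\otimes\operatorname{Tot}N^\bullet\simeq\operatorname{Tot}(E\otimes N^\bullet)$ for all $E\in\mathcal C$, and $F$ preserves this totalization.*

*Proof.* Put $Y_n=\operatorname{Tot}_nN^\bullet$, with $Y_{-1}=0$. For $m\ge n\ge-1$, put $Y^m_n=\operatorname{fib}(Y_m\to Y_n)$. Let $L\to FN^\bullet$ be the split coaugmentation, and put $C_n=\operatorname{cofib}(L\to FY_n)$.

The maps $C_n\to C_{n-1}$ are null. To recall why, apply $\pi_*\operatorname{map}(D,-)$ for any object $D$. The resulting coaugmented normalized cochain complex is exact. By induction on $n$, the groups for $C_n$ are, up to shift, the cokernel of the differential into degree $n$. The next boundary map is induced by the next differential, so it is injective. Thus the transition maps vanish on these groups for every $D$, and Yoneda's lemma applies.

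We have $FY^m_n=\operatorname{fib}(C_m\to C_n)$. The map $FY^{m+2}_{n+2}\to FY^{m+1}_{n+1}$ becomes null in $C_{m+1}$, so it lifts to $\Sigma^{-1}C_{n+1}$. It therefore becomes null in $FY^m_n$. With $k=2c$, statement (6.2) gives
$$Y^{m+k}_{n+k}\to Y^m_n\text{ is phantom for all }m\ge n\ge-1.\tag{6.3}$$

Let $H=\pi_*\operatorname{map}(\mathbf 1,E\otimes-)$. This homological functor kills phantom maps. Put $I_n=\operatorname{im}(HY_{n+k}\to HY_n)$.

* For $m\ge n$, the obstruction to lifting an element of $I_n$ to $HY_m$ lies in the image of $H\Sigma Y^{m+k}_{n+k}\to H\Sigma Y^m_n$. It vanishes by (6.3). Taking $m=n+k+1$ shows that $I_{n+1}\to I_n$ is surjective.
* Let $n\ge k-1$. An element of $HY_{n+k}$ that vanishes in $HY_{k-1}$ comes from $HY^{n+k}_{k-1}$. By (6.3) it vanishes in $HY^n_{-1}=HY_n$. So $I_n\to I_{k-1}$ is injective.

Hence the tower $(HY_n)$ is pro-isomorphic to the constant tower $I_{k-1}$. The Milnor sequence gives, naturally in $E$,
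$$\pi_*\operatorname{map}\big(\mathbf 1,\lim_n(E\otimes Y_n)\big)\cong\operatorname{im}(HY_{2k-1}\to HY_{k-1}).$$
The right side commutes with filtered colimits in $E$.

The map $E\otimes\lim Y_n\to\lim(E\otimes Y_n)$ is an equivalence for dualizable $E$. It is therefore an isomorphism on $\pi_*\operatorname{map}(\mathbf 1,-)$ for all $E$. Replacing $E$ by $K^\vee\otimes E$ for compact $K$ shows that it is an equivalence.

Finally, limits in each factor of the target of $F$ are computed in $\mathcal C$. Each component of $F$ has the form $E\otimes-$ or $\Lambda_Z(\mathbf 1_p\otimes-)$, and $\Lambda_Z$ preserves limits. So $F$ preserves the totalization. ∎

*Proof of Theorem C.* The functor $F\colon\mathcal C\to\mathcal D$ is a conservative left adjoint preserving totalizations of $F$-split cosimplicial objects. By the Barr–Beck–Lurie theorem [HA, Theorem 4.7.3.5], it is comonadic.

Since $F$ is symmetric monoidal, the adjunction $F\dashv G$ lifts to commutative algebras. So $\mathbf 1_{\mathcal D}\to F\mathbb A^\bullet$ is a split coaugmented cosimplicial commutative algebra. Every functor takes split diagrams to limit diagrams, so
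$$\mathcal D\simeq\operatorname{Tot}\operatorname{Mod}_{\mathcal D}(F\mathbb A^\bullet).\tag{6.4}$$

The base-change functor $\mathcal C\to\operatorname{Tot}\operatorname{Mod}_{\mathcal C}(\mathbb A^\bullet)$ has right adjoint $N^\bullet\mapsto\operatorname{Tot}N^\bullet$. Let $N^\bullet$ be an object of its target. The functor $F$ preserves relative tensor products, so (6.4) gives $FN^\bullet\simeq F\mathbb A^\bullet\otimes L$ for some $L\in\mathcal D$. In particular $FN^\bullet$ is split, and Proposition 6.2 gives $F\operatorname{Tot}N^\bullet\simeq\operatorname{Tot}FN^\bullet$.

Thus $F$ commutes with both base change and its right adjoint. It carries the unit and counit of this adjunction to those of the equivalence (6.4). Since $F$ is conservative, the unit and counit are equivalences. ∎

## 7. Proof of Theorem D

Take Nagata's ring [Nag, Appendix, Example 1]. Divide countably many variables over a field into disjoint blocks of sizes $1,2,3,\dots$. Localize the polynomial ring at the complement of the union of the primes generated by the blocks. The resulting ring $R$ is Noetherian, with maximal ideals $\mathfrak m_n$, and $R_{\mathfrak m_n}$ is regular of dimension $n$.

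Let $E_n$ be the injective hull of $R/\mathfrak m_n$, and let $M=\bigoplus_nE_n$. For $S\subseteq\operatorname{Spec}R$, write $T_S=\prod_{p\in S}T_p$.

**Claim.** *For every nonempty composite $\Theta$ of functors $T_S$, the map $\Theta M\to\prod_n\Theta E_n$ is an equivalence, and $\Theta E_n$ is $n$-connective.*

We have $(E_n)_p=0$ for $p\ne\mathfrak m_n$. Since $E_n\simeq\Sigma^nR\Gamma_{\mathfrak m_n}R$, we also have $T_{\mathfrak m_n}E_n\simeq\Sigma^n\widehat R_{\mathfrak m_n}$. This proves the claim for a single $T_S$.

Each $T_S$ is exact. It preserves connectivity, because localization, derived completion and products do. Suppose $L_n$ is $n$-connective for each $n$. The fibre of $T_S\prod L_n\to\prod T_SL_n$ is unchanged when we discard the finitely many factors with $n<m$. So it is $(m-1)$-connective for every $m$, hence zero. The claim follows by induction on the length of $\Theta$.

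Now let $(\Theta_i)$ be any diagram of such composites, with a cone from the identity functor. Then
$$M\to\lim_i\Theta_iM\quad\text{is not an equivalence.}\tag{7.1}$$
Indeed, if it were, the same would hold for each retract $E_n$. The claim would then make the inclusion $\bigoplus E_n\to\prod E_n$ an equivalence, which it is not.

Apply (7.1) to $(T_X)^{\bullet+1}$, the cobar resolution of $F_{\rm cpl}$. It follows that $F_{\rm cpl}$ is not comonadic on $D(R)$.

Finally, let $R'=R\oplus M$ be the trivial square-zero extension. It has the same spectrum as $R$. Restriction of scalars commutes with each $T_p$ and its unit map, and $M$ is an $R$-linear retract of $R'$. Apply (7.1) to the cobar resolution, and to the diagram of functors $T_{\alpha_n}\cdots T_{\alpha_0}$ over the finite flags of any rank function. In both cases, the canonical map from $R'$ to the limit is not an equivalence. ∎
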